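# An isotropic sandpile with sticky grains has exact exponents that are neither percolation nor Manna

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether sticky grains restore percolation scaling in isotropic sandpiles has been debated on the basis of simulations and field theory. We settle the question exactly for the one-dimensional Mohanty–Dhar sandpile with one modification: a site hit by two grains at once always topples. This model is undirected, conservative and non-abelian. We find its critical line, its survival probability at every density, and its self-organized steady state. We prove that the range, duration and size of critical avalanches have tails of order $\ell^{-1/2}$, $t^{-1/3}$ and $s^{-1/5}$. The conserved field therefore destroys the percolation exponents of the underlying automaton, although the initial heights are independent. The new exponents also differ from those of the Manna class. For the unmodified model, we prove an inequality that excludes the surface exponent of directed percolation.

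## I. Introduction

Stochastic sandpiles are absorbing-state systems in which activity is coupled to a conserved field. They are generally assigned to the Manna, or conserved directed percolation, class rather than to directed percolation (DP) [1].

Mohanty and Dhar [2] argued that this changes when grains can stick to a site that is above threshold. If correlations between heights are neglected, an avalanche of their model is a cluster of the Domany–Kinzel automaton [3], and it should have that automaton's exponents. Bonachela, Ramasco, Chaté, Dornic and Muñoz [4] simulated the isotropic model and found Manna exponents. They concluded that conservation keeps isotropic sandpiles away from DP, and that stickiness leaves their class unchanged.

Mohanty and Dhar replied with longer simulations, and noted that neither side had a convincing theoretical argument [5]. Later work includes numerical tests with walls [6], a renewed case for DP [7], and the identification of the Manna field theory with that of interface depinning [8]. Recent rigorous progress on self-organized criticality [9] relies on the abelian property, which the Mohanty–Dhar rule lacks. We know of no exact determination of the exponents of an undirected sticky sandpile at finite density.

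Here we obtain one, on the line where the Domany–Kinzel automaton is itself solvable. There the argument of [2] predicts compact DP, and we prove that this prediction fails at every finite critical density.

The two edges of an avalanche turn out to be "true" self-avoiding walks with bond repulsion. For a single such walk, the $t^{2/3}$ scaling, the local-time method and the role of a stationary environment are due to Tóth [10] and Tóth and Werner [11]. Our edges modify a common environment with opposite signs and annihilate on contact, so those results do not give their lifetime. Neither do the recent exact results for walkers sharing a trail [12], which mainly concern saturating interactions.

Section II defines the model and states the results, and Section III proves them. Section IV treats the original rule near a wall.

## II. The compact sticky sandpile

Each site $x\in\mathbb Z$ holds $h(x)\ge0$ resting grains. A toppling removes two grains and sends one to each neighbor, where they arrive at the next time step. All sites are updated in parallel:

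- A site receiving no grain does nothing.
- A site receiving one grain topples with probability $p$ if it already held a grain. Otherwise the new grain sticks.
- A site receiving two grains topples with probability $p_2$. Otherwise both stick.

The choice $p_2=p$ is the model of [2] without dissipation, simulated in [4] as the deterministic rule. Except in Section IV and the discussion, we take $p_2=1$ and $1/2<p<1$. At infinite height this gives the compact Domany–Kinzel automaton.

We work in the fixed-energy setting, with density $E>1$. Put

$$\lambda=1-\frac1E,\qquad \lambda_c=\frac{1-p}{p},\qquad r=\frac{\lambda_c}{\lambda},\qquad E_c=\frac{p}{2p-1},\qquad \Delta=E-E_c .$$

Thus $r=1$ when $E=E_c$. Define two geometric laws,

$$\pi^-(k)=(1-\lambda)\lambda^k\quad(k\ge0),\qquad \pi^+(k)=\pi^-(k-1)\quad(k\ge1).$$

The initial heights are independent with law $\pi^+$, whose mean is $E$. One grain is added at the origin, which topples with probability $p$ whatever its height. We write $\mathbb P$ and $\langle\cdot\rangle$ for probabilities and averages conditioned on this toppling.

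Let $n_t$ be the number of topplings at time $t$, with $n_0=1$. The duration $T$ is the number of times at which $n_t\ge1$, the size is $S=\sum_t n_t$, and the range $R$ is the number of sites that receive a grain.

The notation $f\asymp g$ means $cg\le f\le Cg$. Positive constants $c,C$ depend only on $p$ when $0\le\Delta\le1$, and on $p$ and $E$ otherwise.

**Theorem.**

**(a)** The survival probability is

$$\mathbb P(T=\infty)=\begin{cases}0,&E\le E_c,\\[2pt] 1-\left(\dfrac{(1-p)E}{p(E-1)}\right)^2,&E>E_c.\end{cases}\tag{1}$$

**(b)** For $0\le\Delta\le1$ and $\ell,t,s\ge1$,

$$\mathbb P(R\ge\ell)\asymp\ell^{-1/2}+\Delta,\qquad \mathbb P(T\ge t)\asymp t^{-1/3}+\Delta,\qquad \mathbb P(S\ge s)\asymp s^{-1/5}+\Delta.\tag{2}$$

**(c)** At $E=E_c$, $\ \sum_{s<t}\langle n_s\rangle\asymp t^{4/3}$.

**(d)** Consider the slowly driven pile on $\{1,\dots,L\}$. Grains are added at site 1, grains sent to $L+1$ are lost, and site 0 sends back each grain as soon as it arrives. For every $L$, the product of the laws $\pi^+$ with $E=E_c$ is the unique steady state on configurations without empty sites.

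Part (d) shows that our critical background is the natural absorbing state, selected by the dynamics itself.

Equations (1) and (2) give the survival exponent $\beta'=1$ and the size exponent $\tau=6/5$. The crossover scales $\Delta^{-2}$ and $\Delta^{-3}$ give $\nu_\perp=2$ and $\nu_\parallel=3$.

The spreading exponents are compared below. Here $\delta$ comes from the tail of $T$, $\eta$ from (c), and $z$ from matching the tails of $R$ and $T$ through $R^2\sim T^z$.

| | This model | Compact DP [3] | DP [3] | Manna, as measured in [4] |
|---|---|---|---|---|
| $\delta$ | $1/3$ | $1/2$ | $0.159$ | $0.167(5)$ |
| $\eta$ | $1/3$ | $0$ | $0.313$ | $0.39(3)$ |
| $z$ | $4/3$ | $1$ | $1.26$ | $1.39(3)$ |

## III. Exact analysis of the avalanche edges

### A. An invariant measure

Because $p_2=1$, the sites toppling at time $t$ are always of the form $a_t+1,a_t+3,\dots,b_t-1$, with $b_t-a_t=2n_t$. At the next step, any site strictly between $a_t$ and $b_t$ that receives grains receives two, topples, and keeps its height. Only the *edges* $a_t$ and $b_t$ make a decision. The right edge does one of two things:

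- With probability $p\,\mathbf 1[h(b)\ge1]$ it *advances*: $h(b)\to h(b)-1$, then $b\to b+1$.
- Otherwise it *retreats*: $h(b)\to h(b)+1$, then $b\to b-1$.

The left edge follows the mirror rule, and the avalanche dies when $a=b$. For a lone edge, $h(b)$ is a constant plus half the difference between the numbers of crossings of the two adjacent bonds. This is the bond repulsion of [10].

We consider states $(a,b,h)$ up to translation, and let $Q$ be the transition kernel restricted to live states. The initial law $\sigma$ has $n=1$ and independent heights. The height has law $\pi^-$ at the site between the edges, which we call the marked site, and $\pi^+$ elsewhere.

For $n\ge1$, let $\mu_n$ be the product measure with $b-a=2n$ and factors

$$\pi^-\ \text{ for } a<x<b,\qquad w=\pi^++r\pi^-\ \text{ at } x=a,b,\qquad \pi^+\ \text{ elsewhere}.$$

It has mass $(1+r)^2$. Put $\mu=\sum_{n\ge1}\mu_n$.

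**Lemma 1.** *We have $\mu Q+\sigma=\mu$. The part of $\mu$ that dies in one step has mass $r^2$. Its final heights, with the meeting point as marked site, are distributed as under $\sigma$.*

*Proof.* Since $1+r\lambda=1/p$, we have $w(k)=\pi^+(k)/p$ for $k\ge1$. Also $w(0)=r\pi^+(1)$. Hence

$$p\,w(k+1)=\pi^-(k)\quad(k\ge0),\qquad (1-p)\,w(k-1)=r\pi^+(k)\quad(k\ge2).$$

An advance therefore leaves the factor $\pi^-$ behind and moves onto a site with factor $\pi^+$. A retreat leaves $r\pi^+$ behind and moves onto a site with factor $\pi^-$.

Now fix the positions of the edges after the step. Each edge arrived by an advance or by a retreat, and summing over the two possibilities rebuilds $w$ at its site. This gives $\mu_n$ for $n\ge2$.

For $n=1$ the term with two advances is missing, because it would start from $a=b$. That term is exactly $\sigma$. Finally, death requires two retreats from $\mu_1$. These leave $\pi^-$ at the meeting point, $r\pi^+$ at its two neighbors, and $\pi^+$ elsewhere. ∎

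Iterating the lemma gives

$$\mu Q^t+\sum_{s<t}\sigma Q^s=\mu .\tag{3}$$

In particular $\sum_s\sigma Q^s\le\mu$, which has two consequences. First,

$$\sum_t\mathbb P(n_t=n)\le(1+r)^2\qquad(n\ge1).\tag{4}$$

A surviving avalanche therefore has $n_t\to\infty$ almost surely. Second, for any event $F$ concerning the final heights seen from the meeting point,

$$\mathbb P(T<\infty,\,F)\le r^2\sigma(F).\tag{5}$$

*Proof of (d).* The driven pile has a single edge $b\in\{0,\dots,L+1\}$. The steps $0\to1$ (adding a grain) and $L+1\to L$ (losing one) are forced.

Take $r=1$. Give the heights the factors $\pi^-$ for $x<b$, $w$ at $x=b$, and $\pi^+$ for $x>b$, where $1\le x\le L$. The computation in Lemma 1 shows that this finite measure is invariant. Observed at $b=0$, it is the product of the laws $\pi^+$.

For uniqueness, note that every visited site is last left by a retreat, so no empty site survives an avalanche that visits it. An edge going straight out to $x$, sticking there and going straight back adds one grain at $x$.

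If $h(x)\ge2$, consider instead an edge going out to $L+1$ and back, with one extra detour $x+1\to x\to x+1$ on the way out. It moves one grain from $x$ to $x+1$, or out of the system if $x=L$. These trajectories have positive probability, so the chain is irreducible on configurations without empty sites. ∎

### B. Motion of one edge

Let $X_t$ be a lone right edge started at 0. The heights are independent, with law $\pi^-$ on its left, $\pi^+$ on its right, and any law at 0. Write $x_+=\max(x,0)$.

**Lemma 2.** *For $t\ge1$,*

$$\langle (X_t)_+^4\rangle\le Ct^{8/3}\ \text{ if } t\Delta_+^3\le c,\qquad\quad \langle(-X_t)_+^4\rangle\le Ct^{8/3}\ \text{ if }\Delta\ge0 .$$

*Proof.* We use the local-time method of [10]. The successive decisions at a site depend only on its initial height and its own coins, so they are independent between sites.

*Outward motion.* Let $Y_j$ be the height of a site after its $j$th advance, with $Y_0\sim\pi^+$. Then

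$$Y_j=(Y_{j-1}-1)_++K_j,$$

where the $K_j$ are independent and equal $k\ge0$ with probability $p(1-p)^k$. The number of retreats before the $j$th advance is $Y_j-Y_0+j$.

Let $D_x$ count the retreats from $x$ before the edge first reaches $\ell$, so that $D_\ell=0$. For $0<x<\ell$, the edge makes $D_{x+1}+1$ advances from $x$, and its last step from $x$ is an advance. Thus

$$D_x=D_{x+1}+I,\qquad I=Y_j-Y_0+1,\qquad j=D_{x+1}+1 .$$

This recursion defines a nonnegative Markov chain, and the hitting time of $\ell$ is at least $\sum_{0<x<\ell}D_x$.

The recursion for $Y$ is monotone and 1-Lipschitz in its initial value. Direct substitution shows that it preserves the law $\pi^-$ with parameter $\lambda_c$, whose mean is $E_c-1$. Let $\tilde Y$ be a stationary copy driven by the same $K_j$, and couple $\tilde Y_0$ monotonically with $Y_0-1$. Then

$$\tilde Y_j-(\tilde Y_0-Y_0)_+\le Y_j\le\tilde Y_j+Y_0,\qquad \langle(\tilde Y_0-Y_0)_+\rangle\le(-\Delta)_+ .$$

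Uniformly in $j$, this gives $\langle I\rangle\ge-\Delta_+$ and $\langle I^4\rangle\le C$. The independent term $K_j$ gives $\operatorname{Var}I\ge c$.

*Inward motion, $\Delta\ge0$.* The height after the $j$th retreat obeys

$$Z_j=(Z_{j-1}-K'_j)_++1,\qquad Z_0\sim\pi^-,$$

where $K'_j$ equals $k$ with probability $(1-p)p^k$. Counting advances before the edge reaches $-\ell$ gives a chain of the same kind, with increment $I=Z_0-Z_j+1$.

This recursion is again monotone and 1-Lipschitz, and it preserves $\pi^+$ with parameter $\lambda_c$. Couple a stationary copy so that $\tilde Z_0\le Z_0+1$. Then $Z_j\le\tilde Z_j+(Z_0+1-\tilde Z_0)$, which gives $\langle I\rangle\ge0$ and $\langle I^4\rangle\le C$.

When $Z_{j-1}\ge1$, the conditional variance of $Z_j$ is at least $p(1-p)$. This event has probability at least $\lambda_c$, so $\operatorname{Var}I\ge c$.

*The hitting time.* In both cases the increments have conditional mean at least $-\epsilon$, where $\epsilon=\Delta_+$ for outward motion and $\epsilon=0$ for inward motion. Over a block of $N$ steps of the chain,

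$$\sum D\ge W-N^2\epsilon,\qquad W=\sum_{k=1}^N(N-k+1)\,I_k',$$

where the $I'_k$ are the increments centered by their conditional means.

Given the past, $W$ has mean zero and $\langle W^2\rangle\ge cN^3$. Burkholder's inequality gives $\langle W^4\rangle\le CN^6$. Hölder's inequality then gives $\langle W_+\rangle=\langle|W|\rangle/2\ge cN^{3/2}$. By the Paley–Zygmund inequality, $W\ge2c_1N^{3/2}$ with probability at least $c_1$, for some $c_1>0$.

Take the least $N$ with $c_1N^{3/2}>t$. The hypothesis on $t$ ensures $\epsilon\sqrt N\le c_1$. Each block therefore contributes more than $t$ with conditional probability at least $c_1$. The probability of travelling a distance $\ell$ by time $t$ is then at most

$$(1-c_1)^{\lfloor(\ell-1)/N\rfloor}\le C\exp(-c\,\ell\,t^{-2/3}).$$

Summing this tail proves the lemma. ∎

### C. Motion of two edges

The two edges interact through their trails. However, they use different sites until one of them has travelled a distance comparable to their separation. We exploit this one scale at a time.

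Let $g$ be a power of 2. A *$g$-move* is a time interval $[s,s']$ with $g\le n_s<2g$, where $s'$ is the first time after $s$ at which an edge is at distance $\lceil g/4\rceil$ from its position at time $s$. The move is *outward* or *inward* according to the direction of that displacement, and it may be both. For $s\le t<s'$ we have $3g/4\le n_t\le9g/4$.

By (3), the total occupation measure is at most $A\mu$ in two situations:

- the process is started from $\sigma$, with $A=1$;
- the process is started from $\mu$ and run for $N$ steps, with $A=N$.

In the second case, averages mean integrals against $\mu$.

**Lemma 3.** *In either situation, take any random family of non-overlapping $g$-moves, with durations $d_i$. Then*

$$\Big\langle\sum_i d_i\Big\rangle\le CAg,\qquad \Big\langle\sum_i d_i^{-1}\Big\rangle\le CAg^{-2},\qquad \Big\langle\sum_i1\Big\rangle\le CAg^{-1/2}.\tag{6}$$

*The last two bounds hold for outward moves if $g\Delta_+^2\le c$, and for inward moves if $\Delta\ge0$.*

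*Proof.* The first bound holds because $\mu$ gives mass at most $Cg$ to the relevant values of $n$. The third follows from the first two, since $2\le d/g^{3/2}+g^{3/2}/d$. For $g\le4$ every move is a single step, so it remains to prove the second bound for $g\ge8$.

We use a discrete Garsia–Rodemich–Rumsey inequality [13]. For any sequence $f$,

$$(f_{s+d}-f_s)_+^4\le Cd\sum_{u=2^k\le d}u^{-2}\sum_{v=s}^{s+d-u}(f_{v+u}-f_v)_+^4 .\tag{7}$$

To prove it, choose a dyadic grid with a uniformly random origin. The interval $[s,s+d]$ splits into grid intervals, at most two of each length $u$. Let $M_u$ be the largest positive increment over grid intervals of length $u$ inside it. By Hölder's inequality, the left side of (7) is at most

$$\Big(2\sum_u M_u\Big)^4\le Cd\sum_u M_u^4/u.$$

Bounding the maximum by a sum and averaging over the origin gives (7).

Consider moves ended by an outward displacement of the right edge. The other cases are identical. Let $\chi_{v,u}$ be the indicator that $3g/4\le n_v\le9g/4$ and that, during $[v,v+u]$, both edges stay within $g/2$ of their positions at time $v$. Put

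$$\mathcal E=\sum_{u=2^k}u^{-2}\sum_v\chi_{v,u}\,(b_{v+u}-b_v)_+^4 .$$

Every pair $(v,u)$ inside a move has $\chi_{v,u}=1$. Applying (7) to each move gives $\sum_i d_i^{-1}\le Cg^{-4}\mathcal E$.

To bound $\langle\mathcal E\rangle$, use the Markov property at time $v$ and replace the occupation measure by $A\mu$. When $\chi_{v,u}=1$, the edges start at least $3g/2$ apart and use disjoint sets of sites. Under the product measure $\mu_n$, the right edge then coincides with the lone edge of Lemma 2.

We use that lemma for $u\le g^{3/2}$, and the trivial bound $g^4$ for larger $u$. There are at most $Cg$ values of $n$, so

$$\langle\mathcal E\rangle\le CAg\sum_{u=2^k}u^{-2}\min(u^{8/3},g^4)\le CAg^2 .$$

This proves the second bound. ∎

### D. Phase transition

*Proof of (a).* Note that $n_t$ changes by at most one per step, and take $g\ge4$.

Suppose $\Delta\le0$. A surviving avalanche has a last time at which $n=g$. The $g$-move starting then ends with $n>g$, so it is outward. By (6), $\mathbb P(T=\infty)\le Cg^{-1/2}$, and we let $g\to\infty$.

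Suppose $\Delta>0$. By (5), $\phi=r^2-\mathbb P(T<\infty)$ is nonnegative. Start the process from $\mu$. By (3) and Lemma 1, the mass dying at each step is at least $\phi$. Hence a mass at least $N\phi$ dies within $N$ steps.

Trajectories with $n_0<g$ have total mass at most $Cg$. Any other dying trajectory has a last time at which $n=g$, and the $g$-move starting then is inward. Therefore

$$N\phi\le Cg+CNg^{-1/2}.$$

Letting $N\to\infty$ and then $g\to\infty$ gives $\phi=0$. Thus $\mathbb P(T=\infty)=1-r^2$, which is (1). ∎

### E. Critical exponents

*Proof of (b).* Let $0\le\Delta\le1$ and $\xi=c\Delta^{-2}$, with $\xi=\infty$ at criticality. Then (6) applies to all moves with $g\le\xi$. By (1), $\mathbb P(T=\infty)\asymp\Delta$, and on this event $R=S=\infty$. The claim is immediate if $\xi<1$, so we assume $\xi\ge1$ and take $g\le\xi$.

*Upper bounds.* Put $n^*=\sup_tn_t$. If $n^*\ge g$, a $g$-move occurs, so

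$$\mathbb P(n^*\ge g)\le Cg^{-1/2}.$$

Let $T_g$ and $S_g$ be the contributions to $T$ and $S$ from times with $n_t<g$. Cut the avalanche into consecutive moves, and let $R_g$ be 3 plus the sum of $2g'$ over all its $g'$-moves with $g'<g$.

If $n^*<g$, then $R\le R_g$, $T=T_g$ and $S=S_g$. By (4) and (6),

$$\langle R_g\rangle\le Cg^{1/2},\qquad\langle T_g\rangle\le Cg,\qquad\langle S_g\rangle\le Cg^2 .\tag{8}$$

Markov's inequality bounds the three tails in (2) by $Cg^{-1/2}$ plus, respectively, $Cg^{1/2}/\ell$, $Cg/t$ and $Cg^2/s$. Choosing $g$ of order $\min(\ell,\xi)$, $\min(t^{2/3},\xi)$ and $\min(s^{2/5},\xi)$ gives the upper bounds.

*Lower bounds.* These come from conservation. An avalanche deposits the two grains that are initially in flight, yet (5) says that it returns the heights to their initial law. This is possible only if it often extends far. A similar total-variation argument is used in the "extra head" problem [14].

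Consider a window $V$ of $N$ consecutive sites containing the marked site. Under $\sigma$, its resting mass has a law $f$ that does not depend on the position of $V$. The variance is at most $CN$, so $\max_m f(m)\ge cN^{-1/2}$.

An avalanche confined to $V$ is almost surely finite. It increases the resting mass of $V$ by two, and its meeting point lies in $V$. Apply (5), with $r\le1$, to each of the $N$ windows containing the meeting point. This gives

$$\sum_{V\ni0}\mathbb P(\text{confined to }V,\ \text{initial mass of }V=m)\le Nf(m+2).$$

Without the confinement condition, the same sum equals $Nf(m)$. Subtracting and summing over $m$, we obtain

$$\sum_{V\ni0}\mathbb P(\text{not confined to }V)\ge N\sum_m\big(f(m)-f(m+2)\big)_+\ge N\max_mf(m).$$

The last step telescopes along $m,m+2,\dots$, starting from a maximum of $f$. At most $\min(R,N)$ of the windows containing 0 fail to contain the avalanche. Hence

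$$\langle\min(R,N)\rangle\ge c\sqrt N .\tag{9}$$

By (8), the left side of (9) is at most $C\sqrt g+N\,\mathbb P(n^*\ge g)$. Taking $N$ to be a sufficiently large constant multiple of $g$ gives

$$\mathbb P(n^*\ge g)\ge cg^{-1/2}.$$

On this event, consider the $g$-move starting when $n$ first equals $g$. By the second bound in (6), the probability that this move exists and lasts less than $\varepsilon g^{3/2}$ is at most $C\varepsilon g^{-1/2}$. Fix $\varepsilon$ small. Then, with probability at least $cg^{-1/2}$,

$$R\ge g,\qquad T\ge\varepsilon g^{3/2},\qquad S\ge\tfrac12\varepsilon g^{5/2}.\tag{10}$$

This gives the power laws in (2) up to the crossover scales. The term $\Delta$, which dominates beyond those scales, is supplied by survival. ∎

*Proof of (c).* The move used in (10) ends by time $T_{2g}$. By (8), $\mathbb P(T_{2g}>\kappa g^{3/2})\le Cg^{-1/2}/\kappa$. Fix $\kappa$ large. Then, with probability at least $cg^{-1/2}$, at least $\frac12\varepsilon g^{5/2}$ topplings occur before time $\kappa g^{3/2}$. This gives the lower bound $cg^2\asymp t^{4/3}$.

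For the upper bound, take $g\asymp t^{2/3}$. Reaching $n\ge2g'$ before time $t$ requires a $g'$-move shorter than $t$. By (6), this has probability at most $Ct/g'^2$. Summing over dyadic $g'\ge g$,

$$\sum_{s<t}\langle n_s\rangle\le\langle S_{2g}\rangle+\sum_{g'\ge g}4g't\cdot\frac{Ct}{g'^2}\le C\Big(g^2+\frac{t^2}{g}\Big)\le Ct^{4/3}.$$

This completes the proof of the theorem. ∎

## IV. The original rule near a wall

For $p_2<1$, holes open inside the avalanche and the description by two edges is lost. Conservation still yields an exact version of a wall test, of the kind introduced numerically in [6]. It holds for all $p$ and $p_2$, and for both redistribution rules simulated in [4].

Run the model on $x\ge1$, discarding grains sent to 0. Start from any state with a mean of at most $E$ grains at each site, counting grains in flight. Let $U(x,t)$ be the mean number of topplings at $x$ in the first $t$ steps, with $U(0,t)=0$.

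Each toppling sends on average one grain to each neighbor, and heights are nonnegative. Therefore

$$U(x+1,t)-2U(x,t)+U(x-1,t)\ge-E .$$

Summing twice gives $U(x,t)\ge xU(1,t)-Ex(x-1)/2$. Choosing $x=\lceil U(1,t)/E\rceil$, we find

$$U(1,t)^2\le2E\sup_xU(x,t)\le2Et .\tag{11}$$

Suppose that the activity decays as $t^{-\theta_s}$ at the wall, and no more slowly than $t^{-\theta}$ uniformly in space, with $0\le\theta<1$. Then (11) requires

$$\theta_s\ge\frac{1+\theta}{2}\ge\frac12 .$$

Series expansions for DP give $\theta_s=\beta_1/\nu_\parallel\approx0.7338/1.7338\approx0.423$ [15]. No choice of parameters gives the sticky sandpile this exponent. The statement concerns the boundary, and does not by itself determine the bulk class.

## V. Conclusion and discussion

On the compact line, the question raised in [2,4,5] has an exact answer. The heights are independent before the avalanche, and no site is empty, so the neglect of correlations in [2] looks as safe as it can be. Nevertheless, the edges revisit sites whose heights they have changed. This memory turns diffusive motion into $t^{2/3}$ motion and changes $\delta$ from $1/2$ to $1/3$. Percolation survives only at $E=\infty$, where (1) reduces to the compact DP formula $1-[(1-p)/p]^2$.

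This proves, for an undirected non-abelian sandpile, the mechanism that Bonachela et al. [4] inferred numerically. It also limits their conclusion, because an isotropic sticky sandpile need not belong to the Manna class. The new class stands to compact DP as the Manna class is believed to stand to DP.

The exponents remain visible near the compact line. For $p_2=1-\varepsilon$ and $E=E_c$, couple the two models until a pair of grains first sticks. The number of double arrivals never exceeds the number of earlier topplings. Thus $\mathbb P(S\ge s)$ changes by at most $\varepsilon\langle\min(S,s)\rangle\le C\varepsilon s^{4/5}$, and the law $s^{-1/5}$ holds for $s\ll1/\varepsilon$.

We have not determined the asymptotic bulk exponents for $p_2<1$. We expect a crossover to the Manna values measured in [4], but that identification still rests on simulations and field theory.
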